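\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\un}{\underline{n}}
\newcommand{\uc}{\underline{c}}
\newcommand{\ue}{\underline{e}}
\newcommand{\uv}{\underline{v}}
\newcommand{\uo}{\underline{1}}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title[Universal Zeta Functions and Monodromy]{UNIVERSAL ZETA FUNCTIONS,
MONODROMY AND COMPLETE INTERSECTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
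The universal zeta function of a plane curve singularity becomes the zeta
function of the monodromy when the cardinality $q$ of the ground field is
replaced by $1$. We find the exact range of this phenomenon among branches of
any embedding dimension: the value at $q=1$ is the monodromy zeta function of
a function on a normal surface singularity if and only if the semigroup of the
branch is a complete intersection. The necessity is new, and it yields new
cases of the conjecture on cyclotomic numerical semigroups. A reducible curve
which satisfies the corresponding identity, together with all its subcurves,
is shown to be a complete intersection. For plane curves we also prove that
the growth of the zeros as $q\rightarrow\infty$ is given by the multiplicities
of the infinitely near points.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cO$ be the completed local ring at a singular point of a curve over
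$\mathbb{F}_{q}$, and assume that its branches are rational. The series
$Z_{\mathrm{Ca}}(T,q,\cO)$ which counts the principal ideals of $\cO$ by
colength was studied by Z\'{u}\~{n}iga-Galindo \cite{Z}; see also \cite{St}.
Moyano-Fern\'{a}ndez and Z\'{u}\~{n}iga-Galindo \cite[Theorem 3]{MZ} showed
that it comes from a universal zeta function
$\cZ(T_{1},\ldots,T_{d},U,\cO)$, which depends only on the semigroup of
values, and that
\begin{equation}
Z_{\mathrm{Ca}}(q^{-1}T,q,\cO)\mid_{q\rightarrow1}=\varsigma_{f}(T)
\label{limit}
\end{equation}
whenever this semigroup is that of a complex plane curve $f=0$. Here
$\varsigma_{f}$ is the zeta function of the monodromy. Their proof rests on
theorems of Campillo, Delgado and Gusein-Zade \cite{GDC}, \cite{CDG}. They
suggested that the left side of (\ref{limit}) should be regarded as a
monodromy zeta function for non-plane curves too, and left its topological
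meaning open. The purpose of this paper is to decide how far (\ref{limit})
extends.\medskip

The total space of a smoothing of a reduced curve is a normal surface, so we
allow $f$ to be any function on any normal surface singularity. The known
results are sufficient conditions. Neumann and Wahl \cite[Section 3]{NW1}
attached complete intersection semigroups to the leaves of splice diagrams
which satisfy the semigroup conditions. Recently Almir\'{o}n,
Moyano-Fern\'{a}ndez and Olivares-Fern\'{a}ndez \cite{AMO} showed that every
complete intersection semigroup arises in this way, and identified the
Poincar\'{e} series with the Alexander polynomial for unions of end curves on
singularities of splice type.

Our main result is the converse for branches: \textit{a function $f$
satisfying (\ref{limit}) exists if and only if the semigroup of $\cO$ is a
complete intersection} (see Theorem \ref{main}). No hypothesis is made on the
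characteristic, on the link of the surface, or on the relation between $\cO$
and the curve $f=0$. The closest earlier result is \cite[Theorem 3.1]{NW1},
which characterizes the semigroup conditions of a rooted diagram in terms of
the semigroup generated by its linking numbers. That result does not give the
converse, because (\ref{limit}) may hold for a diagram which violates the
semigroup conditions (see Example \ref{exacc}). For any number of branches we
prove that, if the specializations at $U=1$ for $\cO$ and its subcurves are
the Alexander invariants of an algebraic link in a homology sphere and of its
sublinks, then $\cO$ is a complete intersection (see Theorem \ref{several}).

The eigenvalues of a monodromy are roots of unity. Hence the converse would
follow from the conjecture of Ciolan, Garc\'{\i}a-S\'{a}nchez and Moree
\cite{CGM} that every cyclotomic numerical semigroup is a complete
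intersection. Among the known cases of this conjecture are the semigroups with
at most four generators \cite{CGM}, \cite{X}, \cite{E4} and those whose
polynomial has at most two irreducible factors \cite{BHM}. We do not prove the
full conjecture. We prove it, for any number of generators and of factors, for
a class of polynomials containing all those which come from surfaces (see
Proposition \ref{blocks}, Theorem \ref{comb} and Corollary \ref{twoprimes}).

Finally, we study the opposite limit. For a plane curve, each infinitely near
point of multiplicity $m$ accounts for $m$ reciprocal zeros of
$Z_{\mathrm{Ca}}$ of order of magnitude $q^{j/m}$, for each $j=1,\ldots,m-1$,
and there are no other zeros (see Theorem \ref{zeros}). For one branch this
amounts to known formulas for the Upsilon invariant of an algebraic knot
\cite{BL}, \cite{FK}. The proof uses the Hoskin-Deligne formula, which was
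applied to these series in \cite{CDG2}.

\section{The Universal Zeta Function of a Curve Singularity}

By a \textit{curve singularity} over a field $k$ we mean a local
$k$-subalgebra $\cO$ of finite codimension $\delta$ in
$\widetilde{\cO}=k[\![t_{1}]\!]\times\ldots\times k[\![t_{d}]\!]$. Thus $\cO$
is totally rational in the terminology of \cite{MZ}. It is a \textit{branch}
if $d=1$. Let $v_{i}$ be the order in $t_{i}$, let
$\uv=(v_{1},\ldots,v_{d})$, and let
$\underline{t}^{\uc}\widetilde{\cO}$ be the conductor ideal. For
$\un\in\NN^{d}$ we put $\Vert\un\Vert=n_{1}+\ldots+n_{d}$ and
\[
J_{\un}=\{z\in\cO\mid\uv(z)\geq\un\},\qquad l(\un)=\dim_{k}\cO/J_{\un}.
\]
We write $\ue_{i}$ for the standard basis vectors and
$\uo_{I}=\sum_{i\in I}\ue_{i}$. A non-zero divisor $z$ satisfies
$\dim_{k}\cO/z\cO=\Vert\uv(z)\Vert$. Moreover,
\begin{equation}
l(\un+\ue_{i})=l(\un)+1\ \text{ if }n_{i}\geq c_{i},\qquad
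l(\un)=\Vert\un\Vert-\delta\ \text{ if }\un\geq\uc. \label{cond}
\end{equation}

We use the universal zeta function in its series form, which gives the motivic
zeta function when $U$ is replaced by the class of the affine line
(cf.\ \cite[Proposition 1]{MZ}).

\begin{definition}
We set
\[
\cI_{\un}(U)=\frac{U^{\Vert\un\Vert+1}}{U-1}
\sum_{I\subseteq\{1,\ldots,d\}}(-1)^{\#I}U^{-l(\un+\uo_{I})},
\]
\[
\cZ(T_{1},\ldots,T_{d},U,\cO)=\sum_{\un\in\NN^{d}}
\cI_{\un}(U)U^{-\Vert\un\Vert}T^{\un}.
\]
\end{definition}

\begin{remark}
\label{count}
If $k=\mathbb{F}_{q}$, give $\cO$ its Haar probability measure. The set
$\{\uv=\un\}$ has measure $\sum_{I}(-1)^{\#I}q^{-l(\un+\uo_{I})}$, and each
orbit of $\cO^{\times}$ in it has measure $q^{-\Vert\un\Vert}(1-q^{-1})$. So
there are $\cI_{\un}(q)$ orbits, and in every characteristic
\[
Z_{\mathrm{Ca}}(q^{-1}T,q,\cO)=\cZ(T,\ldots,T,q,\cO).
\]
The left side of (\ref{limit}) means $\cZ(T,\ldots,T,1,\cO)$.
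\end{remark}

\begin{remark}[Conventions and Notation]
(1) Extension of scalars changes neither the function $l$ nor the property of
being a complete intersection. From now on $k$ is algebraically closed, and
$S\subseteq\NN^{d}$ is the semigroup of values of the non-zero divisors of
$\cO$.

\noindent(2) A numerical semigroup is a submonoid $S$ of $\NN$ with finite
complement. We put $H_{S}(T)=\sum_{s\in S}T^{s}$ and
$P_{S}(T)=(1-T)H_{S}(T)$. Then $P_{S}$ is a polynomial and $P_{S}(1)=1$. We
call $S$ a complete intersection if the ring $\CC[S]$ of its monomial curve is
one.
\end{remark}

\begin{lemma}
\label{basic}
(1) If $\un\notin S$, then $\cI_{\un}=0$. If $\un\in S$, the term of highest
degree of $\cI_{\un}$ is $U^{\Vert\un\Vert-l(\un)}$.

\noindent(2) If $n_{i}\geq c_{i}$, then $\cI_{\un+\ue_{i}}=\cI_{\un}$.

\noindent(3) $\cI_{\un}(1)=\sum_{I}(-1)^{\#I-1}l(\un+\uo_{I})$. The series
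$\cZ(T_{1},\ldots,T_{d},1,\cO)$ equals $H_{S}$ if $d=1$, and it is a
polynomial if $d\geq2$.
\end{lemma}

\begin{proof}
(1) If $\un\notin S$, then $J_{\un}$ is the union of its subspaces
$J_{\un+\ue_{i}}$, so it equals one of them. For this $i$ the terms indexed by
$I\not\ni i$ and by $I\cup\{i\}$ cancel. If $\un\in S$, then
$l(\un+\uo_{I})>l(\un)$ for all $I\neq\emptyset$. (2) This follows from
(\ref{cond}). (3) The formula is obtained by letting $U\rightarrow1$. For
$d=1$ it reads $l(n+1)-l(n)$. If $d\geq2$ and $n_{i}\geq c_{i}$, then by
(\ref{cond}) it reduces to $\sum_{I\not\ni i}(-1)^{\#I}=0$.
\end{proof}

\section{Zeta Functions of the Monodromy on Normal Surfaces}
\label{surfaces}

Let $(X,0)$ be a normal complex surface germ, possibly smooth, and let
$\Gamma\neq0$ be an effective Weil divisor on it. Choose a resolution of $X$
whose exceptional divisor is non-empty and forms, with the support of the
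strict transform $\widetilde{\Gamma}$, a simple normal crossings divisor.
There are unique rational numbers $N_{E}$, all positive, indexed by the
exceptional components, such that
\begin{equation}
\Big(\widetilde{\Gamma}+\sum\nolimits_{E}N_{E}E\Big)\cdot E^{\prime}=0
\quad\text{for every exceptional component }E^{\prime}. \label{pullback}
\end{equation}
They are integers if $\Gamma$ is the divisor of a function. They are also
integers if the link of $X$ is an integral homology sphere, since the
intersection matrix is then unimodular. When they are integers we set
\[
\varsigma_{\Gamma}(T)=\prod\nolimits_{E}(1-T^{N_{E}})^{-\chi(E^{\circ})},
\]
where $E^{\circ}$ is obtained from $E$ by removing $\widetilde{\Gamma}$ and
the other exceptional components. If $\Gamma$ is the divisor of
$f:(X,0)\rightarrow(\CC,0)$, then A'Campo's formula \cite{A} says that
$\varsigma_{\Gamma}$ equals
\[
\varsigma_{f}(T)=\prod\nolimits_{i}
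\det\left(1-Th_{\ast}\mid H_{i}(F,\CC)\right)^{(-1)^{i+1}},
\]
where $F$ is the Milnor fiber of $f$ and $h$ its monodromy.

\begin{definition}
For coprime positive integers $a,b$ we put
\[
B_{a,b}(T)=\frac{(1-T)(1-T^{ab})}{(1-T^{a})(1-T^{b})}.
\]
A block of level $m\geq1$ is a polynomial $B_{a,b}(T^{m})$ with $a,b\geq2$. We
denote by $\cG$ the set of finite products of blocks, including the empty
product.
\end{definition}

Note that $B_{a,b}(1)=1$ and $B_{a,1}=B_{1,b}=1$, and that a block of level
$m$ is congruent to $1-T^{m}$ modulo $T^{2m}$.

\begin{proposition}
\label{blocks}
Assume that the $N_{E}$ are integers and that $\varsigma_{\Gamma}=H_{S}$ for a
numerical semigroup $S$. Then $P_{S}\in\cG$.
\end{proposition}

\begin{proof}
Let $r\geq1$ be the number of branches of the support of $\Gamma$, let $g$ be
the sum of the genera of the exceptional components, and let $b_{1}$ be the
first Betti number of their dual graph, which is connected. Comparing the
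orders of the poles at $T=1$ we get
\[
1=\sum\nolimits_{E}\chi(E^{\circ})=2-2g-2b_{1}-r.
\]
Hence $r=1$ and the exceptional divisor is a tree of rational curves. We root
this tree at the component $E_{0}$ which meets $\widetilde{\Gamma}$. If $E$
has $s$ children, then $\chi(E^{\circ})=1-s$.

Let $G_{E}$ be the greatest common divisor of the multiplicities of $E$ and of
all its descendants. Since $H_{S}$ is a series in $T^{G_{E_{0}}}$, we have
$G_{E_{0}}=1$. Therefore $P_{S}=\prod_{E}D_{E}$, where for a component $E$
with children $E_{1},\ldots,E_{s}$,
\[
D_{E}=\frac{(1-T^{N_{E}})^{s-1}(1-T^{G_{E}})}
{\prod_{j=1}^{s}(1-T^{G_{E_{j}}})}.
\]
By (\ref{pullback}) with $E^{\prime}=E_{j}$, the number $G_{E_{j}}$ divides
$N_{E}$. Put
\[
g_{0}=N_{E},\qquad g_{j}=\gcd(g_{j-1},G_{E_{j}}),\qquad
\lambda_{j}=\operatorname{lcm}(g_{j-1},G_{E_{j}}).
\]
Then $g_{s}=G_{E}$, each $\lambda_{j}$ divides $N_{E}$, and
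\[
D_{E}=\prod_{j=1}^{s}\frac{1-T^{N_{E}}}{1-T^{\lambda_{j}}}\,
B_{g_{j-1}/g_{j},\,G_{E_{j}}/g_{j}}(T^{g_{j}}).
\]
So $P_{S}(1)=1$ is the product of all the positive integers
$N_{E}/\lambda_{j}$. All of them are equal to $1$, and only blocks remain.
\end{proof}

\section{Gluing of Numerical Semigroups}

The aim of this section is to show that a numerical semigroup with
$P_{S}\in\cG$ is a complete intersection. We begin with two standard lemmas
(cf.\ \cite{De}, \cite{CGM}).

\begin{lemma}
\label{glue}
Let $a,b\geq2$ be coprime, let $S_{1},S_{2}$ be numerical semigroups with
$b\in S_{1}$ and $a\in S_{2}$, and put $S=aS_{1}+bS_{2}$. Then
\begin{equation}
H_{S}(T)=(1-T^{ab})H_{S_{1}}(T^{a})H_{S_{2}}(T^{b}), \label{glueH}
\end{equation}
and $k[S]\cong(k[S_{1}]\otimes k[S_{2}])/(t^{b}\otimes1-1\otimes t^{a})$ for
every field $k$. In particular, $k[S]$ is a complete intersection if
$k[S_{1}]$ and $k[S_{2}]$ are.
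\end{lemma}

\begin{proof}
Every element of $S$ can be written as $au+bw$, with $w\in S_{2}$ and with $u$
the least element of $S_{1}$ in its class modulo $b$. Reduction modulo $b$
shows that this expression is unique, which gives (\ref{glueH}). The indicated
quotient ring maps onto $k[S]$, and its Hilbert series is the right side of
(\ref{glueH}).
\end{proof}

We then say that $S$ is a \textit{gluing} of $S_{1}$ and $S_{2}$. By a theorem
of Delorme \cite{De}, every complete intersection semigroup other than $\NN$
is a gluing of two complete intersection semigroups.

Each $F\in1+T\mathbb{Z}[\![T]\!]$ can be written in a unique way as
$\prod_{n\geq1}(1-T^{n})^{e_{n}(F)}$, with $e_{n}(F)\in\mathbb{Z}$.

\begin{lemma}
\label{exponents}
If $S$ is a numerical semigroup and $n\notin S$, then $e_{n}(H_{S})=0$.
\end{lemma}

\begin{proof}
The series $\log H_{S}$ is supported on $S$, so
$\sum_{m\mid n}me_{m}(H_{S})=0$. No divisor of $n$ belongs to $S$, and the
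result follows by induction on $n$.
\end{proof}

\begin{theorem}
\label{comb}
A numerical semigroup $S$ is a complete intersection if and only if
$P_{S}\in\cG$.
\end{theorem}

\begin{proof}
Formula (\ref{glueH}) says that
$P_{S}=B_{a,b}(T)P_{S_{1}}(T^{a})P_{S_{2}}(T^{b})$, so the necessity follows
from Delorme's theorem. We prove the sufficiency by induction on $\deg P_{S}$,
and we may assume that $S\neq\NN$. Write $H=H_{S}$.

By Lemma \ref{exponents}, $e_{1}(P_{S})=1$. Thus every factorization of
$P_{S}$ into blocks has exactly one block of level one, say $B_{a,b}(T)$.
Among the factorizations with the least number of blocks, choose one for which
$ab$ is least. Call an integer \textit{mixed} if it is divisible neither by
$a$ nor by $b$. Grouping the remaining blocks according to their levels, we
obtain
\[
P_{S}=B_{a,b}(T)\,P_{1}(T^{a})\,P_{2}(T^{b})\,Q(T),
\]
where $P_{1},P_{2}\in\cG$ and $Q$ is a product of blocks of mixed levels. Let
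$\kappa$ be the least level occurring in $Q$, with $\kappa=\infty$ if there is
none. Put $H_{i}=P_{i}/(1-T)$ for $i=1,2$. Then
\[
H=H_{0}Q,\qquad\text{where }H_{0}=(1-T^{ab})H_{1}(T^{a})H_{2}(T^{b}).
\]

\smallskip\noindent\textit{Step 1: $ab\in S$ or $\kappa<ab$.}
Suppose that $ab\notin S$. Then $e_{ab}(P_{S})=0$ by Lemma \ref{exponents}.
Since $B_{a,b}(T)$ contributes $1$ to this exponent, another block contributes
$-1$. We may write it as $B_{a^{\prime},b^{\prime}}(T^{m})$ with
$ma^{\prime}=ab$. If $m$ is mixed, then $\kappa\leq m<ab$. Otherwise, by
symmetry, we may assume that $m=ac$ for an integer $c$, and so
$b=ca^{\prime}$. Then $\gcd(a,c)=\gcd(a^{\prime},ab^{\prime})=1$, and
\begin{equation}
B_{a,ca^{\prime}}(T)\,B_{a^{\prime},b^{\prime}}(T^{ac})
=B_{a,c}(T)\,B_{a^{\prime},ab^{\prime}}(T^{c}), \label{exchange}
\end{equation}
because both sides are equal to
\[
\frac{(1-T)(1-T^{ac})(1-T^{aca^{\prime}b^{\prime}})}
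{(1-T^{a})(1-T^{ca^{\prime}})(1-T^{acb^{\prime}})}.
\]
If $c=1$, then (\ref{exchange}) gives a factorization with fewer blocks. If
$c\geq2$, it gives one with the same number of blocks whose block of level one
is $B_{a,c}(T)$, and $ac<ab$. Both possibilities contradict our choice.

\smallskip\noindent\textit{Step 2: an identity for $H_{0}$.}
For a series $F$, let $F^{(m)}$ be the sum of its terms with exponent
divisible by $m$. Put $y=T^{ab}$ and write
\[
(1-y)H_{1}(T^{a})=\sum_{i=0}^{b-1}T^{ai}\alpha_{i}(y),\qquad
(1-y)H_{2}(T^{b})=\sum_{j=0}^{a-1}T^{bj}\beta_{j}(y).
\]
The $\alpha_{i}$ and $\beta_{j}$ are polynomials,
$\alpha_{0}(0)=\beta_{0}(0)=1$, and
\[
H_{0}=\frac{1}{1-y}\sum_{i,j}T^{ai+bj}\alpha_{i}(y)\beta_{j}(y).
\]
In this range $ai+bj$ is divisible by $a$ exactly when $j=0$, and by $b$
exactly when $i=0$. Hence
\begin{equation}
H_{0}^{(a)}=\beta_{0}(y)H_{1}(T^{a}),\quad
H_{0}^{(b)}=\alpha_{0}(y)H_{2}(T^{b}),\quad
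H_{0}^{(ab)}=\frac{\alpha_{0}(y)\beta_{0}(y)}{1-y}, \label{sections}
\end{equation}
and consequently
\begin{equation}
H_{0}=H_{0}^{(a)}H_{0}^{(b)}/H_{0}^{(ab)}. \label{rankone}
\end{equation}

\smallskip\noindent\textit{Step 3: $Q=1$.}
Suppose that $\kappa<\infty$, and let $r\geq1$ be the number of blocks of
level $\kappa$ in $Q$. Then $H\equiv H_{0}-rT^{\kappa}$ modulo $T^{\kappa+1}$.
Since $\kappa$ is mixed, $H^{(m)}\equiv H_{0}^{(m)}$ modulo $T^{\kappa+1}$ for
$m=a,b,ab$. By (\ref{rankone}), the series $R=H^{(a)}H^{(b)}/H^{(ab)}$
satisfies
\begin{equation}
R\equiv H+rT^{\kappa}\pmod{T^{\kappa+1}}. \label{excess}
\end{equation}
Consider the numerical semigroups
\[
S_{1}=\{n\mid an\in S\},\qquad S_{2}=\{n\mid bn\in S\},
\]
for which $H^{(a)}=H_{S_{1}}(T^{a})$ and $H^{(b)}=H_{S_{2}}(T^{b})$. If
$ab\in S$, then $H^{(ab)}=1/(1-y)$, and Lemma \ref{glue} shows that $R$ is the
series of the subsemigroup $aS_{1}+bS_{2}$ of $S$. If $\kappa<ab$, then
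$H^{(ab)}\equiv1$ modulo $T^{\kappa+1}$, so the coefficient of $T^{\kappa}$ in
$R$ counts the expressions $\kappa=au+bw$ with $u\in S_{1}$, $w\in S_{2}$.
There is at most one such expression, and there is none if $\kappa\notin S$.
In both cases the coefficient of $T^{\kappa}$ in $R$ is at most that in $H$.
By Step 1 there is no other case, and this contradicts (\ref{excess}).

\smallskip\noindent\textit{Step 4: conclusion.}
We now have $H=H_{0}$ and, by Step 1, $ab\in S$. Then $H^{(ab)}=1/(1-y)$, and
(\ref{sections}) gives $\alpha_{0}\beta_{0}=1$. Being polynomials with
constant term $1$, both $\alpha_{0}$ and $\beta_{0}$ equal $1$. With $S_{1}$
and $S_{2}$ defined as in Step 3, it follows from (\ref{sections}) that
$P_{S_{i}}=P_{i}$. These polynomials lie in $\cG$ and have smaller degree than
$P_{S}$, so $S_{1}$ and $S_{2}$ are complete intersections. Finally
$b\in S_{1}$ and $a\in S_{2}$, and by Lemma \ref{glue} the complete
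intersection $aS_{1}+bS_{2}$ has series $H_{0}=H$. Therefore it equals $S$.
\end{proof}

\begin{corollary}
\label{twoprimes}
If $P_{S}$ is a product of cyclotomic polynomials $\Phi_{n}$, and each index
$n$ has at most two distinct prime divisors, then $S$ is a complete
intersection. The primes may vary with $n$.
\end{corollary}

\begin{proof}
Since $P_{S}(1)=1$, no index is $1$ or a prime power. If $n$ has exactly the
two prime divisors $p$ and $p^{\prime}$, then
$\Phi_{n}(T)=B_{p,p^{\prime}}(T^{n/(pp^{\prime})})$.
\end{proof}

\section{Specialization to the Monodromy for Branches}

We recall the facts on splice diagrams that we need, in the trivalent case.
Consider a finite tree whose vertices are leaves or nodes of valency three. At
each node $v$ the three edges $e$ carry pairwise coprime weights
$d_{ve}\geq2$. For an edge joining two nodes, the product of its two weights
is required to exceed the product of the four adjacent ones. Let $\ell_{vw}$
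be the product of the weights adjacent to, but not on, the path from $v$ to
$w$, and let $\ell_{vw}^{\prime}$ be the same product without the weights at
$v$ and $w$. Attach a variable $z_{w}$ to each leaf. A monomial
$\prod z_{w}^{\mu_{w}}$, in the variables of the leaves lying beyond $e$ as
seen from $v$, is \textit{admissible} for $(v,e)$ if
$\sum\mu_{w}\ell_{vw}^{\prime}=d_{ve}$.

Suppose that an admissible monomial is chosen for every pair $(v,e)$, and take
at each node a linear combination of its three monomials with non-zero
coefficients. Neumann and Wahl proved that these equations define an isolated
complete intersection surface singularity, that its link is the integral
homology sphere of the diagram, and that $z_{w}=0$ cuts out the knot of the
leaf $w$ (see \cite[Section 2]{NW1}, \cite[Theorems 2.6 and 7.2]{NW2}). For
the coordinate $z_{0}$ of a leaf $0$ one has, by
\cite[Sections 10 and 11]{EN},
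\begin{equation}
\varsigma_{z_{0}}(T)=\prod_{v\text{ node}}(1-T^{\ell_{0v}})
\prod_{w\neq0\text{ leaf}}(1-T^{\ell_{0w}})^{-1}. \label{EN}
\end{equation}

\begin{theorem}
\label{main}
Let $\cO$ be a branch, of any embedding dimension and over any field, with
semigroup $S$. The following assertions are equivalent:

\noindent(1) $S$ is a complete intersection;

\noindent(2) $\cZ(T,1,\cO)=\varsigma_{f}(T)$ for a smoothing
$f:(X,0)\rightarrow(\CC,0)$ of the monomial curve of $S$, where $X$ is a
complete intersection whose link is an integral homology sphere;

\noindent(3) $\cZ(T,1,\cO)=\varsigma_{f}(T)$ for some non-zero function
$f:(X,0)\rightarrow(\CC,0)$ on some normal surface germ.

In particular, for a branch over $\mathbb{F}_{q}$ there is a function $f$ on a
normal surface germ satisfying (\ref{limit}) if and only if $S$ is a complete
intersection.
\end{theorem}

\begin{proof}
By Lemma \ref{basic}, $\cZ(T,1,\cO)=H_{S}$. Clearly (2) implies (3), and (3)
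implies (1) by Proposition \ref{blocks} and Theorem \ref{comb}. The last
assertion follows from the equivalence and Remark \ref{count}.

That (1) implies (2) is essentially contained in \cite{NW1} and \cite{AMO}; we
include the argument. For $S=\NN$ take a coordinate on $\CC^{2}$. Otherwise,
apply Delorme's theorem repeatedly. To a gluing $aS_{1}+bS_{2}$ we assign a
node with an edge of weight $b$ leading to the tree of $S_{1}$ and an edge of
weight $a$ leading to the tree of $S_{2}$; the tree of $\NN$ is a leaf. We
join the top node to a new leaf $0$. By induction, the numbers
$\ell_{vw}^{\prime}$ for the leaves $w$ of the tree of $S_{i}$ generate
$S_{i}$. Since $b\in S_{1}$ and $a\in S_{2}$, there are admissible monomials
$M_{v,1},M_{v,2}$ for the two descending edges at $v$.

We choose the weights $\rho_{v}$ of the ascending edges from the top down. The
numbers $\ell_{vw}^{\prime}$, for the leaves $w$ not below $v$, involve only
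weights which are already chosen, and they have no common divisor. Indeed, at
the top node there is only the number $1$. If $v$ corresponds to
$aS_{1}+bS_{2}$, the numbers for the node of $S_{1}$ are those for $v$
multiplied by $a$, together with generators of $S_{2}$ multiplied by
$\rho_{v}$, and $\gcd(a,\rho_{v})=1$; the node of $S_{2}$ is treated in the
same way. Hence every sufficiently large $\rho_{v}$ prime to $ab$ admits an
admissible monomial $M_{v,0}$ divisible by $z_{0}$, and satisfies the
inequality required for the ascending edge.

Let $X$ be defined by the equations $M_{v,1}-M_{v,2}+M_{v,0}=0$, and put
$f=z_{0}$. The fiber $f=0$ is given by the binomials $M_{v,1}-M_{v,2}$, so it
is the monomial curve of $S$ by Lemma \ref{glue}. As $X$ has an isolated
singularity, $f$ is a smoothing. By repeated use of (\ref{glueH}), the right
side of (\ref{EN}) equals $H_{S}$.
\end{proof}

\begin{remark}
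The zeta function depends only on $S$, and the smoothing in (2) is one of the
monomial curve. We do not claim that every complex branch with semigroup $S$
has such a smoothing.
\end{remark}

\section{Curves with Several Branches}

Let $\mathfrak{p}_{1},\ldots,\mathfrak{p}_{d}$ be the minimal primes of $\cO$.
For a non-empty set $J\subseteq\{1,\ldots,d\}$ we consider the subcurve
$\cO_{J}=\cO/\bigcap_{j\in J}\mathfrak{p}_{j}$. Let $\delta_{J}$ be its
singularity degree, and let $\cZ_{J}$ be its universal zeta function at $U=1$,
in the variables $T_{j}$, $j\in J$. We write $S_{i}$ for the semigroup of the
branch $\cO_{i}$.

\begin{lemma}
\label{sums}
(1) $\delta_{J}=\sum_{i\in J}\delta_{i}
+\sum_{K\subseteq J,\ \#K\geq2}(-1)^{\#K}\cZ_{K}(1,\ldots,1)$.

\noindent(2) For $i\neq j$, the polynomial $\cZ_{\{i,j\}}\mid_{T_{j}=1}$ is
the sum of the $T_{i}^{n}$ with $n\in S_{i}\setminus v_{i}(\mathfrak{p}_{j})$.
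\end{lemma}

\begin{proof}
(1) Let $\#K\geq2$, and sum the formula of Lemma \ref{basic} (3) for $\cO_{K}$
over a large box $\{0,\ldots,N-1\}^{K}$. The sum telescopes. With
$\delta_{\emptyset}=0$ we have $l(N\uo_{I})=N\#I-\delta_{I}$, so
\[
\cZ_{K}(1,\ldots,1)=\sum_{I\subseteq K}(-1)^{\#I-1}l(N\uo_{I})
=\sum_{I\subseteq K}(-1)^{\#I}\delta_{I}.
\]
The result follows by M\"{o}bius inversion.

(2) In the same way, the coefficient of $T_{i}^{n}$ is $D(0)-D(N)$ for large
$N$, where $D(m)=l(n+1,m)-l(n,m)$ is computed in $\cO_{\{i,j\}}$. Now $D(m)$
is $1$ if some element has $v_{i}=n$ and $v_{j}\geq m$, and it is $0$
otherwise. For $m=0$ the condition says that $n\in S_{i}$. For $m=N$ the
$j$-th component of such an element lies in the conductor and may be
subtracted, so the condition says that $n\in v_{i}(\mathfrak{p}_{j})$.
\end{proof}

Let $\Gamma_{1},\ldots,\Gamma_{d}$ be distinct irreducible curves on a normal
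surface germ whose link is an integral homology sphere. Take a resolution as
in Section \ref{surfaces} for their union, and let $N_{E,j}$ be the integers
attached to $\Gamma_{j}$ by (\ref{pullback}). Put
\[
\Delta_{J}=\prod\nolimits_{E}
\Big(1-\prod\nolimits_{j\in J}T_{j}^{N_{E,j}}\Big)^{-\chi(E_{J}^{\circ})},
\]
where $E_{J}^{\circ}$ is $E$ without the other exceptional components and the
$\widetilde{\Gamma}_{j}$, $j\in J$. By \cite[Theorem 12.1]{EN}, this is the
Alexander polynomial of the link of $\bigcup_{j\in J}\Gamma_{j}$, divided by
$1-T_{j}$ when $J=\{j\}$. A complex plane curve and its own link satisfy
$\cZ_{J}=\Delta_{J}$ for all $J$ (see \cite{CDG}).

\begin{theorem}
\label{several}
Let $\cO$ be a curve singularity with $d$ branches. Assume that there are
curves $\Gamma_{1},\ldots,\Gamma_{d}$ as above with $\cZ_{J}=\Delta_{J}$ for
every non-empty $J$. Then all the semigroups $S_{i}$ and all the rings
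$\cO_{J}$, in particular $\cO$, are complete intersections.
\end{theorem}

\begin{proof}
We have $H_{S_{i}}=\varsigma_{\Gamma_{i}}$, so $S_{i}$ is a complete
intersection by Proposition \ref{blocks} and Theorem \ref{comb}. The graded
ring of $\cO_{i}$ with respect to $v_{i}$ is $k[S_{i}]$, which is a complete
intersection by Delorme's theorem and Lemma \ref{glue}. Its generators and
relations lift to the complete ring $\cO_{i}$ (cf.\ \cite{T}), so $\cO_{i}$ is
a complete intersection. The hypothesis passes to subcurves, and it remains to
treat $\cO$ itself for $d\geq2$.

For $i\neq j$ put $\xi_{ij}=N_{E,i}$, where $E$ is the component which meets
$\widetilde{\Gamma}_{j}$. If $j\in J$ and $\#J\geq2$, the definition of
$\Delta_{J}$ gives the Torres relation
\[
\cZ_{J}\mid_{T_{j}=1}
=\Big(1-\prod\nolimits_{i\in J\setminus\{j\}}T_{i}^{\xi_{ij}}\Big)
\cZ_{J\setminus\{j\}}.
\]
Hence $\cZ_{\{i,j\}}(1,1)=\xi_{ij}=\xi_{ji}$, and $\cZ_{J}(1,\ldots,1)=0$ for
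$\#J\geq3$. By Lemma \ref{sums},
\begin{equation}
\delta_{J}=\sum_{i\in J}\delta_{i}+\sum_{i<j,\ i,j\in J}\xi_{ij},\qquad
\min v_{i}(\mathfrak{p}_{j})=\xi_{ij}. \label{additive}
\end{equation}
As $k$ is infinite, there is $z_{j}\in\mathfrak{p}_{j}$ with
$v_{i}(z_{j})=\xi_{ij}$ for all $i\neq j$.

Put $K=\{2,\ldots,d\}$, $\mathfrak{q}=\bigcap_{j\in K}\mathfrak{p}_{j}$ and
$\xi=\sum_{j\in K}\xi_{1j}$. The exact sequence
\[
0\rightarrow\cO\rightarrow\cO_{1}\times\cO_{K}\rightarrow
\cO/(\mathfrak{p}_{1}+\mathfrak{q})\rightarrow0
\]
and (\ref{additive}) show that the last term has dimension
$\delta-\delta_{1}-\delta_{K}=\xi$. Thus $\mathfrak{p}_{1}$ embeds in
$\cO_{K}$ as an ideal of colength $\xi$. The ideal $z_{1}\cO_{K}$ has the same
colength, whence $\mathfrak{p}_{1}=z_{1}\cO$. Likewise $\mathfrak{q}$ embeds
in $\cO_{1}$ with colength $\xi$, and it contains $w=z_{2}\cdots z_{d}$, with
$v_{1}(w)=\xi$. Hence $\mathfrak{q}=w\cO$.

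The annihilators of $z_{1}$ and $w$ are $\mathfrak{q}$ and $\mathfrak{p}_{1}$,
so these elements are exact zero divisors. The rest of the argument is known
(cf.\ \cite{AHS}). Multiplication by $z_{1}$ and by $w$, alternately, gives a
minimal free resolution of $\cO_{1}$ over $\cO$. Thus
$\Tor_{j}^{\cO}(\cO_{1},k)=k$ for all $j\geq0$, and the change of rings
spectral sequence yields
\[
\dim_{k}\Tor_{n}^{\cO}(k,k)\leq
\sum\nolimits_{i\leq n}\dim_{k}\Tor_{i}^{\cO_{1}}(k,k).
\]
A local ring is a complete intersection if and only if the Betti numbers of
its residue field are bounded by a polynomial \cite{G}. This holds for
$\cO_{1}$, and therefore for $\cO$.
\end{proof}

For $d\geq2$ this is only a necessary condition. A sufficient one is given in
\cite{AMO}. Semigroups all of whose projections are symmetric, as happens
here, are studied in \cite{Del}.

\section{The Zeros of the Zeta Function of a Plane Curve}

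In this section $\cO=k[\![x,y]\!]/(f)$. For a point $p$ equal or infinitely
near to the origin, let $m_{p}$ be the multiplicity at $p$ of the strict
transform of the curve. We recall that
$\Vert\uc\Vert=2\delta=\sum_{p}m_{p}(m_{p}-1)$. By Lemma \ref{basic} (2),
\[
L(T,U)=(1-T)^{d}\sum\nolimits_{\un}\cI_{\un}(U)T^{\Vert\un\Vert}
\]
is a polynomial in $T$ of degree at most $2\delta$, with constant term $1$. If
$\cO$ comes from a curve singularity over $\mathbb{F}_{q}$, the series
$Z_{\mathrm{Ca}}$ of the latter is $L(T,q)/(1-T)^{d}$.

\begin{lemma}
\label{legendre}
For every real number $\sigma<1$,
\[
\max_{\un\in S}\left(\sigma\Vert\un\Vert-l(\un)\right)
=\sum_{p}\sum_{j\geq1}\max(\sigma m_{p}-j,0).
\]
\end{lemma}

\begin{proof}
Both sides vanish for $\sigma\leq0$, so let $0<\sigma<1$. The inner sum is the
maximum of $\sigma m_{p}\nu-\binom{\nu+1}{2}$ over $\nu\in\NN$, and it is
attained at $\nu=\lfloor\sigma m_{p}\rfloor$.

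Let $\un\in S$, and let $\mathfrak{a}\subseteq k[\![x,y]\!]$ be the preimage
of $J_{\un}$. It is an integrally closed ideal of colength $l(\un)$, and
$\min v_{i}(\mathfrak{a})=n_{i}$. Let $\nu_{p}$ be the order at $p$ of its
weak transform. The Hoskin-Deligne formula \cite[Section 14.5]{HS} gives
$l(\un)=\sum_{p}\binom{\nu_{p}+1}{2}$. Factoring out the exceptional divisors
along each branch gives $\Vert\un\Vert=\sum_{p}m_{p}\nu_{p}$. So the left side
is at most the right side.

Conversely, put $\nu_{p}=\lfloor\sigma m_{p}\rfloor$, which is zero for almost
all $p$. Let $V$ be the space of series $g$ with virtual multiplicity
$\nu_{p}$ at every $p$. This means that $g$ has order at least $\nu_{0}$ at
the origin, and that its total transform, divided by the $\nu_{0}$-th power of
the exceptional equation, satisfies the analogous conditions at the points of
the first neighborhood. Each point imposes at most $\binom{\nu_{p}+1}{2}$
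linear conditions, and $\Vert\uv(g)\Vert\geq\sum_{p}m_{p}\nu_{p}$ for all
$g\in V$. A general $g\in V$ minimizes all the $v_{i}$ on $V$. Its value
$\un\in S$ satisfies $l(\un)\leq\sum_{p}\binom{\nu_{p}+1}{2}$, because $V$
maps into $J_{\un}$. This gives the opposite inequality.
\end{proof}

\begin{theorem}
\label{zeros}
Write $L(T,U)=\prod_{i=1}^{2\delta}(1-\omega_{i}T)$ over the field of Puiseux
series in $U^{-1}$. Then the degrees in $U$ of the $\omega_{i}$ are the
numbers $j/m_{p}$, where $p$ runs through the points with $m_{p}\geq2$ and
$1\leq j<m_{p}$, each pair $(p,j)$ being counted $m_{p}$ times.
\end{theorem}

\begin{proof}
For $\tau>0$ and a series $F=\sum a_{i}(U)T^{i}$ whose coefficients have
bounded degree, put $w_{\tau}(F)=\max_{i}(\deg a_{i}-\tau i)$. This is the
logarithm of a Gauss norm, so it is additive on products, and
$w_{\tau}(1-T)=0$. By Lemma \ref{basic} (1), the leading terms of the
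$\cI_{\un}$ cannot cancel. Using Lemma \ref{legendre} with $\sigma=1-\tau$ we
get
\begin{align*}
\sum_{i}\max(\deg\omega_{i}-\tau,0)=w_{\tau}(L)
&=\max_{\un\in S}\left((1-\tau)\Vert\un\Vert-l(\un)\right)\\
&=\sum_{p}\sum_{j=1}^{m_{p}-1}m_{p}\max\Big(\frac{j}{m_{p}}-\tau,0\Big).
\end{align*}
Comparing the changes of slope of these functions of $\tau$, we see that the
positive degrees are the stated ones. There are
$\sum_{p}m_{p}(m_{p}-1)=2\delta$ of them, so there are no others.
\end{proof}

\begin{corollary}
\label{mult}
For a plane curve, $\cZ(T,\ldots,T,U,\cO)$ determines the number of infinitely
near points of each multiplicity $m\geq2$.
\end{corollary}

\begin{proof}
The number of $\omega_{i}$ of degree $1/m$ is the sum of the $m_{p}$ which are
divisible by $m$. Now use descending induction on $m$.
\end{proof}

\begin{remark}
It is stated in \cite[Theorem 3 (1)]{MZ} that the zeta function in one
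variable $T$ determines the equisingularity class. The proof given there does
not address this point for reducible curves. We neither use nor prove that
statement; Corollary \ref{mult} is a part of it.
\end{remark}

\section{Examples}

\subsection{Example}
The branch $\CC[\![t^{3},t^{4},t^{5}]\!]$, for which a monodromy
interpretation is proposed at the end of \cite{MZ}, does not satisfy the
conditions of Theorem \ref{main}. Neither does the Gorenstein branch
$\CC[\![t^{5},t^{6},t^{7},t^{8}]\!]$. On the other hand,
$S=\langle4,5,6\rangle=2\langle2,3\rangle+5\NN$ is a complete intersection
which is not the semigroup of a plane branch. With ascending weights $3$ and
$11$ we obtain the surface
\[
xy-u^{2}+z^{3}=0,\qquad x^{3}-y^{2}+z^{4}u=0,
\]
on which
\[
\varsigma_{z}(T)=\frac{(1-T^{10})(1-T^{12})}
{(1-T^{4})(1-T^{5})(1-T^{6})}=H_{S}(T).
\]

\subsection{Example\label{exacc}}
For $S=\langle4,9\rangle$ one has
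\[
P_{S}(T)=B_{2,3}(T)\,B_{2,3}(T^{2})\,B_{3,4}(T^{3}).
\]
The right side comes from a rooted diagram with three nodes. The linking
numbers of its leaves with the root are $4,6,9,12$, and they generate a
semigroup larger than $S$. The semigroup conditions fail, since
$2\notin\langle3,4\rangle$. So a factorization into blocks need not come from
a gluing, which is the reason for Step 1 in the proof of Theorem \ref{comb}.

\subsection{Example}
Let $\cO$ be obtained from two arbitrary branches by identifying their closed
points. Then $l(n_{1},n_{2})=l_{1}(n_{1})+l_{2}(n_{2})-\epsilon$, where
$\epsilon=1$ if $n_{1},n_{2}\geq1$ and $\epsilon=0$ otherwise. Hence
$\cZ(T_{1},T_{2},1,\cO)=1$, as for the node. The hypothesis on the subcurves
in Theorem \ref{several} therefore cannot be dropped.

\subsection{Example}
For $f=y(y-x^{a+1})(y-x^{a+b+1})(y-x)(y-x-x^{c+1})$, A'Campo's formula gives
\[
\varsigma_{f}(T)=(1-T^{5+3a})(1-T^{5+3a+2b})(1-T^{5+2c}).
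\]
This is the same function for $(a,b,c)=(2,4,6)$ and for $(4,1,3)$. The curve
has $a$ infinitely near triple points. By Theorem \ref{zeros}, $L(T,U)$ has
six reciprocal zeros of degree $1/3$ in the first case and twelve in the
second. Thus Corollary \ref{mult} fails after the specialization $U=1$.

\begin{thebibliography}{99}

\bibitem{A} N. A'Campo, La fonction z\^{e}ta d'une monodromie, Comment. Math.
Helv. 50 (1975), 233--248.

\bibitem{AMO} P. Almir\'{o}n, J. J. Moyano-Fern\'{a}ndez, A.
Olivares-Fern\'{a}ndez, Complete intersection semigroups and end curves on
singularities of splice type, arXiv:2611.14816.

\bibitem{AHS} L. L. Avramov, I. B. Henriques, L. M. \c{S}ega, Quasi-complete
intersection homomorphisms, Pure Appl. Math. Q. 9 (2013), 579--612.

\bibitem{BL} M. Borodzik, C. Livingston, Semigroups, $d$-invariants and
deformations of cuspidal singular points of plane curves, J. Lond. Math. Soc.
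93 (2016), 439--463.

\bibitem{BHM} A. Borz\`{\i}, A. Herrera-Poyatos, P. Moree, Cyclotomic
numerical semigroup polynomials with at most two irreducible factors,
Semigroup Forum 103 (2021), 812--828.

\bibitem{CDG} A. Campillo, F. Delgado, S. M. Gusein-Zade, The Alexander
polynomial of a plane curve singularity via the ring of functions on it, Duke
Math. J. 117 (2003), 125--156.

\bibitem{CDG2} A. Campillo, F. Delgado, S. M. Gusein-Zade, Multi-index
filtrations and generalized Poincar\'{e} series, Monatsh. Math. 150 (2007),
193--209.

\bibitem{CGM} E.-A. Ciolan, P. A. Garc\'{\i}a-S\'{a}nchez, P. Moree,
Cyclotomic numerical semigroups, SIAM J. Discrete Math. 30 (2016), 650--668.

\bibitem{E4} Cyclotomic numerical semigroups of embedding dimension four are
complete intersections, preprint, arXiv:2612.07434.

\bibitem{Del} F. Delgado, Completely symmetric good semigroups and
Poincar\'{e} series, arXiv:2611.38996.

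\bibitem{De} C. Delorme, Sous-mono\"{\i}des d'intersection compl\`{e}te de
$\mathbb{N}$, Ann. Sci. \'{E}cole Norm. Sup. (4) 9 (1976), 145--154.

\bibitem{EN} D. Eisenbud, W. Neumann, Three-dimensional link theory and
invariants of plane curve singularities, Ann. of Math. Studies 110, Princeton
University Press, 1985.

\bibitem{FK} P. Feller, D. Krcatovich, On cobordisms between knots, braid
index, and the Upsilon-invariant, Math. Ann. 369 (2017), 301--329.

\bibitem{G} T. H. Gulliksen, On the deviations of a local ring, Math. Scand.
47 (1980), 5--20.

\bibitem{GDC} S. M. Gusein-Zade, F. Delgado, A. Campillo, On the monodromy of
a plane curve singularity and the Poincar\'{e} series of its ring of
functions, Funct. Anal. Appl. 33 (1999), 56--57.

\bibitem{HS} C. Huneke, I. Swanson, Integral closure of ideals, rings, and
modules, London Math. Soc. Lecture Note Series 336, Cambridge University
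Press, 2006.

\bibitem{MZ} J. J. Moyano-Fern\'{a}ndez, W. A. Z\'{u}\~{n}iga-Galindo, Motivic
zeta functions for curve singularities, Nagoya Math. J. 198 (2010), 47--75.
Statements are numbered as in arXiv:0903.1238.

\bibitem{NW1} W. D. Neumann, J. Wahl, Complex surface singularities with
integral homology sphere links, Geom. Topol. 9 (2005), 757--811.

\bibitem{NW2} W. D. Neumann, J. Wahl, Complete intersection singularities of
splice type as universal abelian covers, Geom. Topol. 9 (2005), 699--755.

\bibitem{St} K.-O. St\"{o}hr, Multi-variable Poincar\'{e} series of algebraic
curve singularities over finite fields, Math. Z. 262 (2009), 849--866.

\bibitem{T} B. Teissier, Appendix to O. Zariski, The moduli problem for plane
branches, University Lecture Series 39, Amer. Math. Soc., 2006.

\bibitem{X} Y. Xing, Cyclotomic numerical semigroups with four minimal
generators, arXiv:2611.41226.

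\bibitem{Z} W. A. Z\'{u}\~{n}iga-Galindo, Zeta functions and Cartier divisors
on singular curves over finite fields, Manuscripta Math. 94 (1997), 75--88.

\end{thebibliography}
\end{document}
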